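\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\N}{\mathcal N}
\newcommand{\Jn}{J_\nu^{(n)}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\arsinh}{arsinh}
\setlist[enumerate]{label=\rm(\roman*)}

\title{Complex zeros of the higher derivatives of Bessel functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.}
We prove a Hurwitz-type theorem for the $n$th derivative $\Jn$ of the Bessel function, for every $n\ge1$ and every real $\nu$. The number of nonreal zeros is given exactly by finitely many local maxima of the quotient of the two integrals in Schl\"afli's formula. It also agrees, up to an absolute constant, with an elementary expression in a saddle point. As applications, we find all $\nu$ for which $\Jn$ has only real zeros, and we settle a conjecture of Baricz, Kokologiannaki and Pog\'any. For fixed nonintegral $\nu$ there are $(1+\frac2{e\pi})n+O(1)$ nonreal zeros, and not the conjectured $2n+O(1)$.

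\section{Introduction}

The $n$th derivative of the Bessel function $J_\nu$ has the expansion
\begin{equation}\label{series}
2^\nu x^{n-\nu}\Jn(x)=\sum_{m=0}^\infty(-1)^mc_m\Big(\frac x2\Big)^{2m},\qquad
c_m=\binom{\nu+2m}{m}\frac1{\Gamma(\nu-n+2m+1)}.
\end{equation}
For real $\nu$, let $\N_n(\nu)$ be the number of nonreal zeros of this even entire function, counted with multiplicity. Following custom, we call them the complex zeros of $\Jn$. The case $n=0$ is classical \cite[\S15.27]{Watson}.

\begin{known}[Hurwitz]\label{thm:A}
If $\nu>-1$, then $\N_0(\nu)=0$. If $-k-1<\nu<-k$ with $k\in\mathbb N$, then $\N_0(\nu)=2k$. Two of these zeros are purely imaginary for odd $k$, and none for even $k$.
\end{known}

The case $n=1$ was completed by Chung, Lee and Park \cite{CLP}, who used Hankel determinants of Rayleigh-type sums and results of Lorch and Muldoon \cite{LM}.

\begin{known}[Chung, Lee and Park]\label{thm:B}
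We have $\N_1(\nu)=0$ if $\nu\ge0$ or $\nu\in\mathbb Z$, and $\N_1(\nu)=2$ if $-1<\nu<0$. For $k\in\mathbb N$, let $\nu_k$ be the unique $\nu\in(-k-1,-k)$ for which $J_\nu'$ has a positive double zero. Then $\N_1(\nu)=2k-2$ for $\nu_k\le\nu<-k$, and $\N_1(\nu)=2k+2$ for $-k-1<\nu<\nu_k$.
\end{known}

For higher derivatives, the closest results known to us are the following.

\begin{known}\label{thm:C}\
\begin{enumerate}
\item {\rm(Lorch, Muldoon and Szego \cite{LMS})} As $\nu$ increases through $-0.19937\ldots$, two positive zeros of $J_\nu''$ appear below the first positive zero of $J_\nu$.
\item {\rm(Baricz, Kokologiannaki and Pog\'any \cite{BKP})} If $\nu>n-1$, then $\N_n(\nu)=0$.
\item {\rm(Baricz and Singh \cite{BS})} If $n-k-1<\nu<n-k$ with $k\in\mathbb N$, then $\N_n(\nu)\le2k$.
\end{enumerate}
\end{known}

Lorch and Muldoon also obtained results and posed problems for $n-3<\nu<n-2$; see the account in \cite[\S1]{BKP}. Conjecture 1 in the arXiv version of \cite{BKP} asks whether equality holds in (iii), with two purely imaginary zeros for odd $k$ and none for even $k$. Theorem \ref{thm:B} shows that equality can fail when $n=1$, but it does not indicate the true count for general $n$.

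We find this count by a method that does not use determinants. Section 2 writes $\Jn$ as the sum of an oscillating and a monotone function, and shows that their quotient has no degenerate critical point. Section 3 determines the sign of the oscillating part on paths of steepest descent, as Watson \cite[\S\S8.31, 15.8]{Watson} does for $n=0$. The main theorems are stated in Section 4 and proved in Sections 5 and 6.

\section{A differential equation originating from Schl\"afli's integral}

Unless stated otherwise, we assume from now on that
\[
n,k\in\mathbb N,\qquad \nu\in\Omega_k:=(n-k-1,n-k),\qquad \tau:=|\sin\pi\nu|,\qquad x>0.
\]
For $0<\im t<\pi$ and $u>0$, put
\[
f(t)=n\log\sinh t+x\sinh t-\nu t,\qquad F(u)=n\log\sinh u-x\sinh u-\nu u,
\]
where $0<\arg\sinh t<\pi$. The function $e^f$ is entire in $t$. Differentiating Schl\"afli's integral \cite[\S6.2]{Watson} $n$ times gives
\begin{equation}\label{split}
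\Jn(x)=\frac1\pi\im\Big(\int_0^{\pi i}+\int_{\pi i}^{\infty+\pi i}\Big)e^{f(t)}dt=A(x)+(-1)^k\tau E(x),
\end{equation}
where
\[
A(x)=\frac1\pi\im\int_0^{\pi i}e^{f(t)}dt,\qquad E(x)=\frac1\pi\int_0^\infty e^{F(u)}du .
\]
Here $A$ is the $n$th derivative of Anger's function and is entire in $(x,\nu)$, while $E$ is positive and log-convex in $x$. Our main object is
\begin{equation}\label{R}
R=(-1)^{k+1}\frac AE,\qquad\text{so that}\qquad (-1)^k\frac{\Jn}E=\tau-R .
\end{equation}
The positive zeros of $\Jn$ are thus the solutions of $R(x)=\tau$.

We record the behaviour at both ends of $(0,\infty)$. Cauchy's beta integral gives
\begin{equation}\label{A0}
A(0)=\frac{n!\cos\frac{\pi(n-\nu)}2}{2^n\,\Gamma(1+\frac{n+\nu}2)\,\Gamma(1+\frac{n-\nu}2)} .
\end{equation}
The zeros of this function of $\nu<n$ are simple and lie at integers. Its sign on $\Omega_k$ is $(-1)^{m_0}$, where
\[
m_0=\max\{\lceil k/2\rceil,\ k-n\}.
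\]
With $\phi(s)=(s+\sqrt{1+s^2})^{-\nu}$, we have $\pi E=\int_0^\infty s^ne^{-xs}\phi(s)(1+s^2)^{-1/2}ds$. Hence
\begin{gather}
E\to\infty,\qquad -xE'/E\to n-\nu\qquad(x\to0),\label{E0}\\
\pi E=n!\,x^{-n-1}\big(1-\nu(n+1)/x+O(x^{-2})\big)\qquad(x\to\infty),\label{Einf}
\end{gather}
and \eqref{Einf} may be differentiated. In particular $R(0+)=0$. Finally, Hankel's expansion and the identity $2J_\nu'=J_{\nu-1}-J_{\nu+1}$ give, for large complex $x$ with $\re x\ge0$,
\begin{equation}\label{hankel}
\Jn(x)=\sqrt{\frac2{\pi x}}\Big(\cos\chi+O\big(e^{|\im x|}/|x|\big)\Big),\qquad \chi=\chi(x)=x+\frac{(n-\nu)\pi}2-\frac\pi4 .
\end{equation}
The relations \eqref{E0}--\eqref{hankel} are uniform for $\nu$ in the closure of $\Omega_k$.

\begin{theorem}\label{thm:triple}
No nontrivial linear combination of $\Jn$ and $E$ has a positive zero of multiplicity three or more. Consequently $R'$ and $R''$ have no common positive zero.
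\end{theorem}

\begin{proof}
Let $\mathcal By=x^2y''+xy'+(x^2-\nu^2)y$. Then $\mathcal BJ_\nu=0$, and
\[
\mathcal B\int_0^\infty e^{-x\sinh u-\nu u}du=\Big[(\nu-x\cosh u)e^{-x\sinh u-\nu u}\Big]_0^\infty=x-\nu .
\]
Differentiating $n+2$ times, we see that $\Jn$ and $E$, and hence $A$, satisfy
\[
LU:=x^2U''''+(2n+5)xU'''+\big(x^2+(n+2)^2-\nu^2\big)U''+2(n+2)xU'+(n+1)(n+2)U=0.
\]
For a function $g$, define
\begin{align*}
G_3&=x^2g,& G_2&=(2n+5)xg-G_3',\\
G_1&=\big(x^2+(n+2)^2-\nu^2\big)g-G_2',& G_0&=2(n+2)xg-G_1',
\end{align*}
and put $L^*g=(n+1)(n+2)g-G_0'$ and $[U]=\sum_{j=0}^3G_jU^{(j)}$. Then $[U]'=gLU-UL^*g$. We shall find $g>0$ with $[\Jn]=[E]=0$. This suffices, because at a triple zero of a combination $U$ we then get $x^2gU'''=0$, whence $U\equiv0$.

A direct computation gives
\[
L^*x^q=q(q-1)\big((q-n-1)^2-\nu^2\big)x^{q-2}+(q-n-1)(q-n)x^q .
\]
Since $(1+s^2)\phi''+s\phi'=\nu^2\phi$, the coefficients of an expansion $\phi(s)=\sum_jw_js^{-j}$ satisfy
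\begin{equation}\label{rec}
j(j+1)w_j+\big((j+2)^2-\nu^2\big)w_{j+2}=0 .
\end{equation}
It follows that
\[
g(x)=\sum_j\frac{w_j\,x^{n+1+j}}{\Gamma(n+2+j)}
\]
solves $L^*g=0$. Thus $[\Jn]$, $[E]$ and $[A]$ are constants.

Suppose that $|\nu|<n$. We use the expansion at infinity, in which $j=\nu,\nu+2,\ldots$ and $w_\nu=2^{-\nu}$. The Laplace transform of $g$ is $\hat g(s)=s^{-n-2}\phi(s)$ for $s>1$, and $-\hat g'=\big((n+2)/s+\nu/\sqrt{1+s^2}\big)\hat g$. Therefore
\[
xg(x)=\int_0^x\big(n+2+\nu J_0(x-r)\big)g(r)\,dr .
\]
The kernel is positive and $g>0$ near the origin, so $g$ has no first positive zero. Hence $g>0$. Moreover, $[A]$ and $[\Jn]$ are series in powers of $x$ with exponents in $\nu+\mathbb Z$ and $2\nu+2\mathbb Z$, respectively. Neither set contains $0$, so both constants vanish, and so does $[E]$.

Suppose that $\nu<-n$. We use the expansion at the origin, in which $j=0,-1,-2,\ldots$, $w_0=1$ and $w_{-1}=-\nu$. Now $g$ is a polynomial of degree $n+1$, and its coefficients are positive by \eqref{rec}. The exponents in $[\Jn]$ lie in $\nu+\mathbb Z$, so $[\Jn]=0$. As $x\to\infty$,
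\[
[E]=x^2gE\Big(\frac{E'}E-\frac{g'}g+\frac{2(n+1)}x\Big)+O(1/x).
\]
We have $(n+1)!\,g=x^{n+1}\big(1-\nu(n+1)/x+O(x^{-2})\big)$. By \eqref{Einf}, the expression in parentheses is $O(x^{-3})$, and thus $[E]=0$.

For the last assertion, note that a common zero $\xi$ of $R'$ and $R''$ would be a triple zero of $(-1)^{k+1}A-R(\xi)E$.
\end{proof}

\section{The phase function and the path of steepest descent}

With $\zeta=e^t$, the saddle point equation $f'(t)=n\coth t+x\cosh t-\nu=0$ becomes
\begin{equation}\label{quartic}
x(\zeta^4-1)+2(n-\nu)\zeta^3+2(n+\nu)\zeta=0 .
\end{equation}
The left side changes sign on $(-\infty,-1)$ and on $(0,1)$. So there are roots $-e^{u_1}$ and $e^{-u_2}$ with $u_1,u_2>0$, and $f'$ has at most one zero in the strip $0<\im t<\pi$. The strictly concave function $F$ attains its maximum at $u_1$. We write $\lambda=\sinh u_1$.

The complex saddle point can be given explicitly. Put $\beta=\nu/n$, $b=\beta^2$ and $v_0=\min\{1,b^{-2/3}\}$. For $0<v<v_0$, let
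\begin{equation}\label{param}
\begin{gathered}
x=n\,\frac{1-bv^2}{1+bv^2}\sqrt{\frac{(1-v)(1+bv)}v},\\
\tanh a=\beta v,\qquad \cos\theta=\beta\sqrt{\frac{v(1-v)}{(1-bv^2)(1+bv)}},\qquad 0<\theta<\pi .
\end{gathered}
\end{equation}
These are well defined, since $bv^2<1$ and $\sin^2\theta=(1-b^2v^3)/\big((1-bv^2)(1+bv)\big)>0$. Set $t_0=a+i\theta$, $\sinh t_0=\rho+i\omega$ and $S=|\sinh t_0|$. Then $\rho\ge0$, $\omega>0$ and $S^2=(1+bv^2)/\big((1-bv^2)(1+bv)\big)$. Substitution gives
\begin{equation}\label{saddle}
xS^2\sinh a=n\cos\theta,\qquad \nu S^2\tanh a=n(\sinh^2a+\cos^2\theta),
\end{equation}
and these two equations say that $f'(t_0)=0$. Furthermore,
\begin{equation}\label{Q}
-\frac{d\log x}{d\log v}=\frac{4bv^2}{1-b^2v^4}+\frac{1+bv^2}{2(1-v)(1+bv)}>0 .
\end{equation}
Thus $x$ decreases from $\infty$ to a limit $\underline x\ge0$, and $t_0$ is a function of $x>\underline x$.

\begin{definition}\label{def:phase}
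For $x>\underline x$, let $\Phi(x)=\im f(t_0)$ and $\Lambda(x)=\re f(t_0)-F(u_1)$.
\end{definition}

Since $t_0$ and $u_1$ are stationary points,
\begin{equation}\label{derivs}
\Phi'=\omega>0,\qquad \Lambda'=\rho+\lambda>0 .
\end{equation}
As $v\to v_0$, we have $\theta\to\pi/2$ and $x\to0$ if $|\nu|<n$, while $\theta\to\pi$ and $\arg\sinh t_0\to0$ if $\nu<-n$. As $v\to0$, we have $\omega=1+O(v)$ and $x\sim n/\sqrt v$. It follows that
\begin{equation}\label{Philimits}
\Phi_0:=\Phi(\underline x+)=\pi\max\Big\{\frac{n-\nu}2,-\nu\Big\},\qquad \Phi(x)=\chi(x)+\frac\pi4+o(1)\quad(x\to\infty).
\end{equation}
Note that $|\Phi_0/\pi-m_0|<1$. For integers $m>m_0$ we define $x_m$ by $\Phi(x_m)=m\pi$. We also define $\overline x$ by $\Phi(\overline x)=(n-\nu)\pi$.

\begin{theorem}\label{thm:path}
Let $x>\underline x$. There is a path $\mathcal C$ through $t_0$ that meets each line $\im t=\vartheta$, $0<\vartheta<\pi$, exactly once, and on which $f-f(t_0)$ is real and nonpositive. For $x=x_m$,
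\begin{equation}\label{nodes}
\frac{(-1)^m}\pi\int_{\mathcal C}|e^{f}|\,d\vartheta=
\begin{cases}A(x_m),&m\le k,\\ \Jn(x_m),&m>k.\end{cases}
\end{equation}
In addition, $\Lambda(\overline x)\ge0$, and
\begin{equation}\label{Philower}
\Phi(x)\ge x\sin\vartheta-\nu\vartheta\qquad(0<\vartheta<\pi).
\end{equation}
\end{theorem}

\begin{proof}
Let $V(u,\vartheta)=\im f(u+i\vartheta)=n\arg\sinh(u+i\vartheta)+x\cosh u\sin\vartheta-\nu\vartheta$. Then
\[
V_u=\im f'=\frac{\sin\vartheta}{\sinh^2u+\sin^2\vartheta}\Big[x\sinh u\,(\sinh^2u+\sin^2\vartheta)-n\cos\vartheta\Big].
\]
The bracket has a positive derivative in $u$. Hence $V(\cdot,\vartheta)$ decreases from $+\infty$ to a nondegenerate minimum $W(\vartheta)$ at a point $u_*(\vartheta)$, and then increases to $+\infty$. Also $|\sinh u_*|^3\le n/x$. As $V$ is harmonic, $W''=-V_{uu}-V_{u\vartheta}^2/V_{uu}<0$. Since $W'(\theta)=0$, we obtain $\Phi=\max W$, which implies \eqref{Philower}.

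For $\vartheta\ne\theta$, the equation $V=\Phi$ therefore has exactly two solutions $u_-<u_*<u_+$, and both tend to $a$ as $\vartheta\to\theta$. Let $\mathcal C$ follow $u_-$ for $\vartheta<\theta$ and $u_+$ for $\vartheta>\theta$. Along $\mathcal C$ the differential $df$ is real, and $d\vartheta/df=-\im f'/|f'|^2$. So $\re f$ increases with $\vartheta$ up to $t_0$ and decreases afterwards.

Let $P(t)=\int_0^te^f$. This function is real on the real axis, and $e^f$ is bounded on each set $\{u\le C,\ 0\le\vartheta\le\pi/4\}$. Thus $\im P\to0$ along $\mathcal C$ as $\vartheta\to0$. In the same way, $P(u_++i\vartheta)-P(u_++\pi i)\to0$ as $\vartheta\to\pi$.

It remains to find the limit of $u_+$ as $\vartheta\to\pi$. For fixed $u<0$ we have $V\to-\nu\pi<\Phi$. For fixed $u>0$,
\[
V=(n-\nu)\pi-(\pi-\vartheta)F'(u)+O\big((\pi-\vartheta)^2\big).
\]
Hence $u_+$ tends to $0$, $u_1$ or $\infty$ according as $\Phi$ is less than, equal to or greater than $(n-\nu)\pi$. In the middle case, the monotonicity of $\re f$ gives $\Lambda\ge0$. In the other two cases, \eqref{split} shows that $\im\int_{\mathcal C}e^fdt$ equals $\pi A$ and $\pi\Jn$, respectively. For $x=x_m$ we have $e^f=(-1)^m|e^f|$ on $\mathcal C$, and \eqref{nodes} follows.
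\end{proof}

\section{The number of complex zeros of $\Jn$}

We shall see in Section 5 that the local maxima of $R$ on $(0,\infty)$ form an increasing sequence of points.

\begin{definition}
Let $\kappa_j=\kappa_j(n,\nu)$ be the value of $R$ at its $j$th local maximum, and put
\[
d=\min\Big\{\Big\lfloor\frac{k+2}4\Big\rfloor,\Big\lfloor\frac{n+1}2\Big\rfloor\Big\}.
\]
\end{definition}

\begin{theorem}\label{thm:main}
Let $n\in\mathbb N$ and $\nu\in\mathbb R$.
\begin{enumerate}
\item If $\nu>n-1$ or $\nu\in\mathbb Z$, then $\N_n(\nu)=0$.
\item If $n-k-1<\nu<n-k$ with $k\in\mathbb N$, then
\begin{equation}\label{count}
\N_n(\nu)=2k-4d+4\,\#\{1\le j\le d:\ \kappa_j<|\sin\pi\nu|\}.
\end{equation}
Exactly two of these zeros are purely imaginary for odd $k$, and none for even $k$.
\item The resulting lower bound $\N_n(\nu)\ge2k-4d$ is an equality for all $\nu\in\Omega_k$ sufficiently close to $n-k$.
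\item There is a number $\nu_n^*\in(n-3,n-2)$ such that $\Jn$ has only real zeros if and only if
\[
\nu\in\mathbb Z\cup[\nu_n^*,n-2]\cup[n-1,\infty).
\]
For $n-3<\nu<\nu_n^*$ it has exactly four complex zeros.
\end{enumerate}
\end{theorem}

The count can change within $\Omega_k$ only where $\kappa_j=|\sin\pi\nu|$ for some $j$, that is, where $\Jn$ has a positive double zero. For $n=1$ and $k\ge2$ we have $d=1$, and the two possible values $2k-4$ and $2k$ are those of Theorem \ref{thm:B}. The number $\nu_1^*$ is $\nu_1$, and $\nu_2^*$ is the constant in Theorem \ref{thm:C} (i).

Theorem \ref{thm:main} also decides the conjecture of \cite{BKP}. Its assertion on purely imaginary zeros is true. For every $n\ge1$, the conjectured count $2k$ holds throughout $\Omega_k$ if and only if $k=1$.

The next theorem evaluates \eqref{count} in elementary terms. Its error bound is uniform even when $\nu$ approaches an integer.

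\begin{theorem}\label{thm:uniform}
There is an absolute constant $C$ such that, for all $n\in\mathbb N$ and all nonintegral $\nu<n-1$,
\[
\Big|\N_n(\nu)-\frac2\pi\Phi_*\Big|\le C,\qquad\text{where}\quad
\Phi_*=\inf\{\Phi(x):\ x>\underline x,\ \Lambda(x)\ge\log|\sin\pi\nu|\}.
\]
\end{theorem}

\begin{corollary}\label{cor}
Fix $\nu\in\mathbb R\setminus\mathbb Z$ and put
\[
\mathcal M_n=\Big(1+\frac2{e\pi}\Big)n-\nu-\frac12-\frac{\arctan e}\pi
+\frac2{e\pi}\Big(\log|\sin\pi\nu|+\frac{\log(e^2+e^4)}4-\nu\arsinh e\Big).
\]
Then $|\N_n(\nu)-\mathcal M_n|\le2+o(1)$ as $n\to\infty$.
\end{corollary}

Since $\N_n(\nu)\equiv2k\pmod4$, the corollary determines $\N_n(\nu)$ for large $n$, unless $\mathcal M_n$ is within $o(1)$ of the midpoint between two admissible values. As $1+2/(e\pi)=1.234\ldots<2$, the conjectured count is wrong for each nonintegral $\nu$ once $n$ is large.

\begin{remark}
We do not prove that the sets $\{\nu\in\Omega_k:\kappa_j<|\sin\pi\nu|\}$ are intervals in general. This holds for $k=2$ by Theorem \ref{thm:main} (iv), and for $n=1$ by Theorem \ref{thm:B}. We have also not computed the constant $C$.
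\end{remark}

\section{Proof of Theorem \ref{thm:main}}

The purely imaginary zeros can be treated separately.

\begin{proposition}\label{prop:imag}
The function $\Jn$ has exactly two purely imaginary zeros if $k$ is odd, and none if $k$ is even.
\end{proposition}

\begin{proof}
We have to count the positive zeros of $I_\nu^{(n)}=2^{-n}\sum_{j=0}^n\binom njI_{\nu-n+2j}$. If $k$ is even, each order $\alpha=\nu-n+2j$ satisfies $\sin\pi\alpha<0$. Then $I_\alpha>0$: this is clear for $\alpha>0$, and for $\alpha<0$ it follows from $I_\alpha=I_{-\alpha}-\frac2\pi\sin(\pi\alpha)K_\alpha$. So $I_\nu^{(n)}>0$.

If $k$ is odd, the even case gives $I_\nu^{(n+1)}>0$. Since $\Gamma(\nu-n+1)<0$, the function $I_\nu^{(n)}$ increases from $-\infty$ to $+\infty$. It thus has exactly one positive zero, which is simple.
\end{proof}

\begin{lemma}\label{lem:total}
Let $\nu$ be any real number and $M$ a large integer, and define $X$ by $\chi(X)=M\pi$. Then $x^{n-\nu}\Jn(x)$ has exactly $2M$ zeros in $|x|<X$.
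\end{lemma}

\begin{proof}
On the arc of $|x|=X$ in the first quadrant, \eqref{hankel} shows that the function is a positive multiple of
\[
x^{n-\nu-1/2}e^{-i\chi}\big(1+e^{2i\chi}+o(1)\big).
\]
The last factor has positive real part. Indeed, $|e^{2i\chi}|\le e^{-2}$ if $\im x\ge1$, and $\re\chi=M\pi+o(1)$ otherwise. The argument therefore increases along the arc by $(n-\nu-\frac12)\frac\pi2+X+o(1)=M\pi+o(1)$. By symmetry, the increase around the whole circle is $4M\pi$.
\end{proof}

\begin{lemma}\label{lem:crit}
The positive critical points of $R$ can be listed as $\xi_{m_0}<\xi_{m_0+1}<\cdots$, where $\chi(\xi_m)=m\pi+o(1)$ as $m\to\infty$. As $\nu\to(n-k)-$, each $R(\xi_m)$ has a nonzero limit.
\end{lemma}

\begin{proof}
We keep $k$ fixed in \eqref{R} and allow $\nu$ to take the integer value $p=n-k$ as well. Put $Z=A'-AE'/E=(-1)^{k+1}ER'$. By \eqref{Einf} and \eqref{hankel}, as $x\to\infty$,
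\[
\sqrt{\pi x/2}\,Z=-\sin\chi+O(1/x),\qquad \sqrt{\pi x/2}\,Z'=-\cos\chi+O(1/x).
\]
So the large critical points lie one near each point $\chi=m\pi$. Fix a large $M$, and let $\mathcal Z(\nu)$ be the number of critical points with $\chi<(M+\frac12)\pi$. We must show that $\mathcal Z(\nu)=M-m_0+1$.

By \eqref{E0}, $xZ\to(n-\nu)A(0)\ne0$ as $x\to0$, locally uniformly in $\nu\in\Omega_k$. Hence no critical point can enter through either end of the range. All critical points are nondegenerate by Theorem \ref{thm:triple}. Thus $\mathcal Z$ is constant on $\Omega_k$.

For $\nu=p$ we have $A=J_p^{(n)}$. The function $J_p$ belongs to the Laguerre--P\'olya class and its nonzero zeros are simple. By Laguerre's theorem on the separation of zeros, the same holds for $A$. The order $\ell$ of $A$ at the origin is $k-2n$ if $k\ge2n$. Otherwise $\ell\in\{0,1\}$ and $\ell\equiv k\pmod 2$. In both cases $k+\ell=2m_0$. By Lemma \ref{lem:total}, $A$ has $M-m_0$ positive zeros with $\chi<M\pi$. Its sign just to the right of the origin is therefore $(-1)^{m_0}$.

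Between consecutive positive zeros of $A$, and before the first one, the function $R'/R=A'/A-E'/E$ runs from $+\infty$ to $-\infty$. Its derivative is negative, by the product formula for $A$ and the log-convexity of $E$. Each of these intervals thus contains exactly one critical point, which is nondegenerate and has $R\ne0$. Consequently $\mathcal Z(p)=M-m_0+1$.

It remains to exclude critical points that tend to the origin as $\nu\to p-$. If $\ell=0$, the above limit of $xZ$ does this. If $\ell>0$, write
\[
A=J_p^{(n)}(x)+(p-\nu)h(x,\nu)
\]
with $h$ entire. By \eqref{A0}, $(-1)^{m_0}h(0,p)>0$. By \eqref{E0}, there is $\delta>0$ such that, for all $\nu$ near $p$, both $(-1)^{m_0}J_p^{(n)}/E$ and $(-1)^{m_0}h/E$ have positive derivatives on $(0,\delta)$. So $R'\ne0$ there for $\nu<p$. Hence $\mathcal Z(\nu)=\mathcal Z(p)$, and each $\xi_m$ converges to the corresponding critical point for $\nu=p$.
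\end{proof}

We extend the sequence $\{x_m\}_{m>m_0}$ by putting $x_{m_0-1}=0$ and choosing $x_{m_0}\in(0,x_{m_0+1})$ so small that $(-1)^{m_0}A(x_{m_0})>0$. We set $R(0)=0$.

\begin{lemma}\label{lem:zigzag}
On $[x_{m-1},x_{m+1}]$, the function $R$ attains its maximum at $\xi_m$ if $m-k$ is odd, and its minimum at $\xi_m$ if $m-k$ is even. All these minima are less than $\tau$. All these maxima are positive, and those with $m>k$ exceed $\tau$.
\end{lemma}

\begin{proof}
Note that $m_0\le k$. By \eqref{R} and \eqref{nodes},
\[
(-1)^{m-k-1}R(x_m)>0\quad(m_0\le m\le k),\qquad(-1)^{m-k-1}\big(R(x_m)-\tau\big)>0\quad(m>k).
\]
So the indicated extremum is attained at an interior point $\eta_m$, and its value satisfies the stated inequalities. The points $\eta_m$ are distinct, because those of the same type lie in disjoint open intervals.

For large $M$, Lemma \ref{lem:crit} and \eqref{Philimits} show that $(0,x_{M+1})$ contains exactly the critical points $\xi_{m_0},\ldots,\xi_M$. These must be the points $\eta_{m_0},\ldots,\eta_M$ in some order, and so $\eta_M=\xi_M$ for large $M$. Since maxima and minima alternate, $\eta_m=\xi_m$ for every $m$.
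\end{proof}

\begin{lemma}\label{lem:k2}
Let $k=2$. The function $\nu\mapsto\kappa_1-\tau$ has a positive derivative at each of its zeros in $\Omega_2$.
\end{lemma}

\begin{proof}
Write $\nu=n-3+\delta$ with $0<\delta<1$, and let $\Psi(z)=\sum_m(-1)^mc_mz^m$, with $c_m$ as in \eqref{series}. All $c_m$ are positive. The ratios $r_m=c_{m+1}/c_m$ are
\[
r_0=\frac{\nu+2}{(1-\delta)(2-\delta)},\qquad
r_m=\frac{\big(1+\frac nq\big)\big(1+\frac n{q+1}\big)}{(m+1)(\nu+m+1)}\quad(m\ge1,\ q=2m-2+\delta).
\]
Put $\varepsilon_m=\partial_\nu\log r_m$. Then $\varepsilon_0>0$, and for $m\ge1$
\[
-\varepsilon_m=\frac1{\nu+m+1}+\frac n{q(q+n)}+\frac n{(q+1)(q+1+n)} .
\]
Thus $r_m$ and $-\varepsilon_m$ are positive and decreasing for $m\ge1$. Since $\nu>-2$, we also have
\[
\frac{r_1}{r_2}=\frac32\cdot\frac{(\nu+3)^2(\nu+4)}{(\nu+2)(\nu+5)(\nu+6)}\cdot\frac{(2+\delta)(3+\delta)}{\delta(1+\delta)}\ge\frac32\cdot\frac13\cdot6=3 .
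\]

Suppose that $\kappa_1=\tau$. By \eqref{count}, whose proof below does not use this lemma, all zeros of $\Psi$ are positive. The smallest one, $z=\xi_1^2/4$, is double. Since $\Psi$ has order $1/2$, all zeros $z_i$ of $\Psi'$ are positive too, and $z$ is the smallest of them. The Euler--Rayleigh bound gives
\[
\frac1z\ge\frac{\sum z_i^{-2}}{\sum z_i^{-1}}=2r_1-3r_2\ge3r_2 .
\]
Hence the terms $\alpha_m=c_mz^m$ satisfy $\alpha_{m+1}\le\alpha_m/3$ for $m\ge2$.

Put $\Sigma_m=\sum_{j>m}(-1)^j\alpha_j$. Then $\Sigma_0=-c_0$, while $(-1)^{m+1}\Sigma_m$ is positive and decreasing for $m\ge1$. Summation by parts, together with $\Psi(z)=0$, yields
\[
\partial_\nu\Psi(z)=\sum_{m\ge0}\varepsilon_m\Sigma_m=-\varepsilon_0c_0-\sum_{m\ge1}(-1)^{m+1}|\varepsilon_m\Sigma_m|<0 .
\]
By \eqref{R} and $R'(\xi_1)=0$, the derivative of $\tau-\kappa_1$ has the sign of $\partial_\nu\Psi(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
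Part (i) follows from Theorem \ref{thm:C} (ii) and from the fact that the Laguerre--P\'olya class, which contains $J_\nu$ for $\nu\in\mathbb Z$, is closed under differentiation.

For (ii), the number of maxima $\xi_m$ with $m<k$ is $\lfloor(k+1-m_0)/2\rfloor=d$. By Lemma \ref{lem:zigzag}, each maximum of height at least $\tau$ accounts for exactly two solutions of $R=\tau$, counted with multiplicity, and there are no other solutions. Let $\mu$ be the number of $j\le d$ with $\kappa_j<\tau$, and take a large $M\equiv k\pmod2$. Then $\Jn$ has $2(d-\mu)+M-k$ positive zeros with $\chi<M\pi$. Since $c_0\ne0$, Lemma \ref{lem:total} gives
\[
\N_n(\nu)=2M-2\big(2(d-\mu)+M-k\big)=2k-4d+4\mu .
\]
Together with Proposition \ref{prop:imag}, this proves (ii).

As $\nu\to(n-k)-$, we have $\tau\to0$, while each $\kappa_j$ has a positive limit by Lemmas \ref{lem:crit} and \ref{lem:zigzag}. This proves (iii).

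For (iv), observe that $2k-4d>0$ unless $k=2$, in which case $d=1$. On $\Omega_2$, the function $\kappa_1-\tau$ is positive near $n-2$. As $\delta=\nu-n+3\to0+$, we have $c_0\sim2\delta$, $c_1=O(\delta)$ and $c_2\to\binom{n+1}2$. The sum of the inverse squares of the zeros of $\Psi$, which equals $(c_1^2-2c_0c_2)/c_0^2$, is then negative. So $\N_n(\nu)>0$, and $\kappa_1-\tau$ is negative near $n-3$. By Lemma \ref{lem:k2}, it has exactly one zero $\nu_n^*$, and (iv) follows from \eqref{count}.
\end{proof}

\section{Proof of Theorem \ref{thm:uniform}}

In this section $\underline x<x\le\overline x$. The symbols $\lesssim$, $\gtrsim$, $\asymp$ and the letters $c$, $C$ refer to positive absolute constants. We put
\[
y=n/x,\qquad T=\tanh u_1,\qquad D=\lambda/\omega .
\]

\begin{lemma}\label{lem:geom}
We have $S\lesssim\lambda$, $D\gtrsim1$, $S^2\lambda/y\lesssim D$ and $a\le u_1$. If $x,x'\in(\underline x,\overline x]$ satisfy $\Phi(x)\ge\Phi_0+2$ and $|\Phi(x)-\Phi(x')|\ge1$, then
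\begin{equation}\label{growth}
|\Lambda(x)-\Lambda(x')|\gtrsim D(x)+|\Phi(x)-\Phi(x')| .
\end{equation}
\end{lemma}

\begin{proof}
Put $\lambda_2=\sinh u_2$. The saddle point equation gives $x\lambda=n-\nu T$ and $x\lambda_2=n+\nu\tanh u_2$. It also shows that $\rho\pm i\omega$, $-\lambda$ and $-\lambda_2$ are the four roots of $(xs+n)^2(1+s^2)=\nu^2s^2$. Therefore
\begin{equation}\label{vieta}
\lambda+\lambda_2-2\rho=2y,\qquad S^2\lambda\lambda_2=y^2,\qquad\frac1\lambda+\frac1{\lambda_2}-\frac{2\rho}{S^2}=\frac2y .
\end{equation}
As $\lambda_2<2y$, we get $2\rho<\lambda$. For $H=x\omega$, the parametrization \eqref{param} gives
\begin{equation}\label{H}
\omega^2=\frac{1-b^2v^3}{(1-bv^2)^2(1+bv)},\qquad H=\frac{n\sqrt{(1-v)(1-b^2v^3)}}{\sqrt v\,(1+bv^2)} .
\end{equation}
We first prove the four inequalities. At the same time we show that any two values of $x\lambda$ on $(\underline x,\overline x]$ differ by a bounded factor.

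\emph{The case $\nu>0$.} Here $\arg\sinh t_0\ge\theta$, so $H\le\Phi\le\pi(n-\nu)\le\pi x\lambda$. Thus $\omega\le\pi\lambda$ and $S\le4\lambda$. Also $S^2\lambda/y=y/\lambda_2<1$. Since $b<1$, we have $\cos^2\theta\le v/(1+v)^2\le1/4$, and \eqref{saddle} gives
\[
F'(a)=nS^{-2}\coth a\,(1-2\cos\theta)(1+\cos\theta)\ge0 .
\]
So $a\le u_1$. By \eqref{H}, $\omega^{-2}\le2(1-bv^2)$ and $n(1-v)\le2H$. Hence
\[
0\le x\lambda-(n-\nu)=\nu(1-T)\le\frac n{\lambda^2}\lesssim n(1-bv^2)\lesssim n-\nu+n(1-v)\lesssim n-\nu .
\]

\emph{The case $\nu<0$.} Here $a<0<u_1$ and $y<\lambda$. By \eqref{vieta},
\begin{equation}\label{S2}
S^2\lambda/y=y/\lambda_2\le2+2y/S\le2+2\lambda/S\le2+2D .
\end{equation}
We claim that $y\le15\lambda^3$. This is clear if $\lambda\ge\pi/4$. Otherwise, \eqref{Philower} with $\vartheta=\pi-4\lambda$ gives $x\sin4\lambda-4\lambda|\nu|\le n\pi$. On the other hand,
\[
|\nu|=(x-n/\lambda)\sqrt{1+\lambda^2}\le x-n/\lambda+x\lambda^2/2 .
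\]
Using $\sin4\lambda\ge4\lambda-\frac{32}3\lambda^3$, we obtain $\frac{38}3x\lambda^3\ge(4-\pi)n$, which proves the claim. If $S>\lambda$, then \eqref{S2} yields $S^2\le4y/\lambda\le60\lambda^2$. So $S\lesssim\lambda$ and $D\gtrsim1$.

Next, \eqref{saddle} gives $\rho S^2=y\cos^2\theta$, so that $\rho^3\le y$. By \eqref{vieta}, $\lambda\le2y^{1/3}+2y$. Combined with $y\le\min\{\lambda,15\lambda^3\}$, this shows that $\lambda T^2\asymp y$, that is, $nT^2+|\nu|T^3\asymp n$. This relation determines $T$, and hence $x\lambda=n+|\nu|T$, up to a bounded factor.

\emph{Proof of \eqref{growth}.} Since $b^2v^3\le1$, we have $1-b^2v^4\ge1-v$ and $bv^2(1+bv)\le2$. So \eqref{Q} and \eqref{H} give
\begin{gather*}
-\frac{d\log x}{d\log v}\asymp\frac1{(1-v)(1+bv)},\\
-\frac{d\log H}{d\log v}=\frac1{2(1-v)}+\frac{3b^2v^3}{2(1-b^2v^3)}+\frac{2bv^2}{1+bv^2}\asymp\frac1{1-v/v_0}.
\end{gather*}
As $d\Phi=H\,d\log x$, it follows that
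\[
\frac{dH}{d\Phi}\asymp\frac{(1-v)(1+bv)}{1-v/v_0}.
\]
The right side increases with $v$, and therefore decreases with $\Phi$. Integrating from $\Phi_0$, we get $H\gtrsim(\Phi-\Phi_0)\,dH/d\Phi$. Thus $0<d\log H/d\Phi\lesssim1$ for $\Phi\ge\Phi_0+1$. In that range, $D=x\lambda/H$ changes by at most a bounded factor when $\Phi$ changes by at most $1$. Since $d\Lambda/d\Phi\ge D\gtrsim1$ by \eqref{derivs}, the estimate \eqref{growth} follows.
\end{proof}

\begin{lemma}\label{lem:bounds}
There are absolute constants $c,C>0$ with the following properties.
\begin{enumerate}
\item If $CD^3e^{\Lambda}<\tau$ at $x$, then $R(x)<\tau$.
\item If $x=x_m$ with $m_0<m\le k$, then $|R(x)|\ge cD^{-4}e^{\Lambda}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\sigma^2=-F''(u_1)=x\lambda+n/\lambda^2$. Then $\sigma^2T^2=n-\nu T^3\ge1$. For $|u-u_1|\le1/(2\sigma)\le T/2$ we have $\sinh u\asymp\lambda$, and so $-F''(u)\asymp\sigma^2$. By the concavity of $F$,
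\begin{equation}\label{Esize}
\int_{u_1}^\infty e^Fdu\asymp\int_0^\infty e^Fdu\asymp\frac{e^{F(u_1)}}\sigma .
\end{equation}

(i) Deforming the path in \eqref{split}, we obtain
\begin{equation}\label{vertical}
\pi\Jn(x)=\re\int_0^\pi e^{f(a+i\vartheta)}d\vartheta+(-1)^k\tau\int_a^\infty\sinh^nu\;e^{-x\sinh u-\nu u}du .
\end{equation}
As a function of $w=\cos\vartheta$, the real part of $f(a+i\vartheta)$ is
\[
\psi(w)=\tfrac n2\log(\cosh^2a-w^2)+xw\sinh a-\nu a .
\]
It satisfies $\psi'(\cos\theta)=0$ and $-\psi''(w)\ge n\cosh^2a/(\cosh^2a-w^2)^2$. Put $h=S^2/(\sqrt n\,\omega)$ and $\delta=h\sin\theta\le S^2$. For $|w-\cos\theta|\le\delta$ we have $\cosh^2a-w^2\le3S^2$, whence $-\psi''\ge1/(9\delta^2)$. By concavity,
\[
\psi(w)-\psi(\cos\theta)\le\frac1{18}-\frac{|w-\cos\theta|}{9\delta}\qquad(-1\le w\le1).
\]
Since $|\cos\vartheta-\cos\theta|\ge\frac12|\vartheta-\theta|\sin\theta$, it follows that
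\begin{equation}\label{decay}
|e^{f(a+i\vartheta)}|\le2|e^{f(t_0)}|\,e^{-|\vartheta-\theta|/(18h)} .
\end{equation}
The first integral in \eqref{vertical} is therefore $\lesssim h|e^{f(t_0)}|$ in modulus. By Lemma \ref{lem:geom},
\[
h^2\sigma^2=\frac{S^2}{\omega^2}\Big(\frac{S^2\lambda}y+\frac{S^2}{\lambda^2}\Big)\lesssim D^3 .
\]

If $a<0$, we must also bound the part of the second integral over $(a,0)$. In this case $\nu<0$, so $\cosh^2a\le1+S^2\le1+S^2\lambda/y\lesssim D$. The equation \eqref{quartic} has no root in $(-1,0)$, so the modulus of the integrand is largest at $u=a$. By \eqref{decay} with $\vartheta=\pi$, this part is at most
\[
|a|\,|e^{f(a+\pi i)}|\lesssim\frac{|a|h}{\sin\theta}|e^{f(t_0)}|\le\frac{S\cosh a}\omega\,h|e^{f(t_0)}|\lesssim D^{3/2}h|e^{f(t_0)}| .
\]
Since $a\le u_1$, we conclude from \eqref{Esize} that
\[
(-1)^k\pi\Jn(x)\ge\sigma^{-1}e^{F(u_1)}\big(c\tau-CD^3e^\Lambda\big).
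\]
In view of \eqref{R}, this proves (i).

(ii) Put $B=xS+n/S^2$ and $r_1=\frac14\min\{1,S\}$. On the disc $|t-t_0|\le r_1$ we have $|\sinh t|\asymp S$. Hence $f''=x\sinh t-n/\sinh^2t$ satisfies $|f''|\lesssim B$ there, and the Schwarz lemma gives $|f''(t)-f''(t_0)|\lesssim B|t-t_0|/r_1$. From Lemma \ref{lem:geom} and $S\ge\omega=\lambda/D$, we get
\begin{gather*}
B\lesssim Dn/S^2,\qquad B\lesssim D^2\sigma^2,\qquad r_1\gtrsim T/D\ge1/(D\sigma),\\
\re f''(t_0)=-\psi''(\cos\theta)\sin^2\theta\ge n\omega^2/S^4\gtrsim D^{-3}B .
\end{gather*}
Let $r=\epsilon/(D^4\sigma)$, where $\epsilon$ is a sufficiently small absolute constant. Then $r\le r_1$, and for $|t-t_0|\le r$ we have $|f(t)-f(t_0)|\le1$ and
\[
f(t)-f(t_0)=\tfrac12f''(t_0)(t-t_0)^2(1+\eta),\qquad|\eta|\le\tfrac12 .
\]
On $\mathcal C$ the left side is nonpositive. As $\re f''(t_0)>0$, the vector $t-t_0$ makes an angle of at most $\pi/3$ with the vertical. The path $\mathcal C$ leaves the disc $|t-t_0|\le r$, so it covers a $\vartheta$-interval of length at least $r/2$ inside it. Therefore $\int_{\mathcal C}|e^f|\,d\vartheta\gtrsim r|e^{f(t_0)}|$. Now (ii) follows from \eqref{nodes} and \eqref{Esize}.
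\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Since $\Lambda(\overline x)\ge0\ge\log\tau$, we have $\Phi_0\le\Phi_*\le(n-\nu)\pi$. By \eqref{growth}, if $\Phi(x)\ge\Phi_0+2$ and $|\Phi(x)-\Phi_*|\ge2$, then $\Lambda(x)-\log\tau$ has the sign of $\Phi(x)-\Phi_*$, and
\[
|\Lambda(x)-\log\tau|\gtrsim D(x)+|\Phi(x)-\Phi_*| .
\]
For a sufficiently large absolute constant $C_1$, this dominates the powers of $D$ in Lemma \ref{lem:bounds}. Let $m<k$ with $m-k$ odd. Lemmas \ref{lem:zigzag} and \ref{lem:bounds} then give
\begin{equation}\label{window}
R(\xi_m)<\tau\ \text{ if }\ m_0+3\le m\le\frac{\Phi_*}\pi-C_1,\qquad
R(\xi_m)>\tau\ \text{ if }\ m\ge\frac{\Phi_*}\pi+C_1 .
\end{equation}
So the cardinality in \eqref{count} is $\frac12(\Phi_*/\pi-m_0)+O(1)$. Since $2k-4d=2m_0+O(1)$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The constants may now depend on $\nu$. For $n/4\le x\le n/2$, we have $t_0=\pi i/2+O(1/n)$ by \eqref{param}, and $\lambda=n/x+O(1/n)$. Hence
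\[
\Phi=x+(n-\nu)\pi/2+o(1),\qquad\Lambda=n\log(ex/n)+O(1).
\]
Thus $\Phi_*=\Phi(n/e)+O(1)$. By \eqref{window}, all maxima are decided except those with $m<m_0+3$ and those with $\xi_m=n/e+O(1)$.

Consider first $m<m_0+3$. Then $\xi_m<x_{m_0+3}\le n/4$ for large $n$. On $(0,n/4]$ we have $|A|\le1$ and $E(x)\ge E(n/4)$. As $E(n/4)\to\infty$, we get $R(\xi_m)<\tau$.

For bounded $z=x-n/e$, Laplace's method and Stirling's formula give, uniformly,
\begin{align*}
\pi A&=\re\Big(e^{i(x+(n-\nu)\pi/2)}\sqrt{\frac{2\pi}{n+ix}}\Big)+o(n^{-1/2}),\\
\pi E&\sim\frac{n!}{x^{n+1}}\,\frac{\phi(e)}{\sqrt{1+e^2}}\sim\sqrt{\frac{2\pi}n}\;\frac{e^{-ez-\nu\arsinh e}}{\sqrt{1+e^{-2}}} .
\end{align*}
With $\varphi=x+(n-\nu)\pi/2-\frac12\arctan(1/e)$, this yields
\[
R=(-1)^{k+1}(1+e^{-2})^{1/4}e^{ez+\nu\arsinh e}\cos\varphi+o(1).
\]
For odd $m-k$, the main term attains its maximum over $[x_{m-1},x_{m+1}]$ at $\varphi=m\pi+\arctan e$. Evaluating it there, we find
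\[
\log\frac{R(\xi_m)}\tau=\frac{e\pi}2(2m-\mathcal M_n)+o(1).
\]
For large $n$, the maxima with $R(\xi_m)\ge\tau$ are therefore exactly those from some index $m_1$ on, where $\mathcal M_n-o(1)\le2m_1\le\mathcal M_n+4+o(1)$. By \eqref{count}, $\N_n(\nu)=2k-2(k+1-m_1)=2m_1-2$, and the corollary follows.
\end{proof}

\begin{thebibliography}{9}
\bibitem{BKP} \'A. Baricz, C. G. Kokologiannaki and T. K. Pog\'any, Zeros of Bessel function derivatives, \emph{Proc. Amer. Math. Soc.} 146 (2018), 209--222; arXiv:1602.04295.
\bibitem{BS} \'A. Baricz and S. Singh, Zeros of some special entire functions, \emph{Proc. Amer. Math. Soc.} 146 (2018); arXiv:1702.00626.
\bibitem{CLP} S.-Y. Chung, S. Lee and Y. W. Park, Complex zeros of Bessel function derivatives and associated orthogonal polynomials, arXiv:2406.09746 (2024).
\bibitem{LM} L. Lorch and M. E. Muldoon, The real zeros of the derivatives of cylinder functions of negative order, \emph{Methods Appl. Anal.} 6 (1999), 317--326.
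\bibitem{LMS} L. Lorch, M. E. Muldoon and P. Szego, Inflection points of Bessel functions of negative order, \emph{Canad. J. Math.} 43 (1991), 1309--1322.
\bibitem{Watson} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.
\end{thebibliography}

\end{document}
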